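\documentclass[oneside]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\boldsymbol}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\INR}{\mathrm{INR}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Cin}{\underline{\mathcal{C}}}
\newcommand{\Cout}{\overline{\mathcal{C}}}

\title{Capacity of the Two-User Gaussian Interference Channel with Noisy Channel-Output Feedback to Within One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This report determines the capacity region of the two-user Gaussian interference channel with noisy channel-output feedback (G-IC-NOF) to within one bit, for all channel parameters. The best previous constant, due to Quintero, Perlaza, Esnaola and Gorce, is $4.4$ bits. The improvement rests on a new converse region. The gap is reduced to half a bit in strong interference, and to $\frac12+\frac32\log_2(1+\sigma)$ bits when the feedback noises have standard deviation at most $\sigma\leqslant\frac13$. With perfect feedback, this halves the gap of Suh and Tse for the real channel considered here. The last bound uses a scheme in which the transmitters exchange and forward quantized residual noise. Some such addition is necessary: rate splitting with Gaussian layers is shown to miss the capacity region by $\log_2\frac{1+\sqrt5}{2}\approx0.694$ bits or more in the worst case, whatever the power allocation. Whether half a bit is attainable for all parameters is left open.

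\medskip\noindent
\textbf{Key-words:} Gaussian interference channel, noisy feedback, achievable region, converse region, constant gap.
\end{abstract}

\section{Notation}

Boldface letters denote sequences of length $N$, and $\bs X_{(1:n)}$ denotes the first $n$ components of $\bs X$. Logarithms are in base $2$, $(x)^+=\max(x,0)$, and $h_0=\frac12\log(2\pi e)$. The minimum mean square error in estimating $X$ from $Y$ is $\mmse(X|Y)$. The indices $i$ and $j$ always satisfy $\{i,j\}=\{1,2\}$. A rate $R_i$ is often represented by $r_i=2^{2R_i}$, so that a loss of half a bit is a division of $r_i$ by $2$.

\section{Problem Formulation}

The model is that of \cite{QPEG16,QPEG18}. During channel use $n$, receiver $i$ observes $Y_{i,n}$ and its feedback link delivers $F_{i,n}$ to transmitter $i$, where
\begin{equation}
Y_{i,n}=h_{ii}X_{i,n}+h_{ij}X_{j,n}+Z_{i,n},\qquad F_{i,n}=Y_{i,n}+E_{i,n}.
\end{equation}
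The gains are non-negative reals. The noises $Z_{i,n}\sim\mathcal N(0,1)$ and $E_{i,n}\sim\mathcal N(0,\sigma_i^2)$ are mutually independent. The feedback signal has been divided by its gain $\overleftarrow h_{ii}$, so $\sigma_i=1/\overleftarrow h_{ii}\in[0,\infty]$. The values $0$ and $\infty$ stand for perfect feedback and for no feedback.

The messages $W_1$ and $W_2$ are independent and uniform, with rates $R_1$ and $R_2$. The input $X_{i,n}$ is a function of $(W_i,\bs F_{i,(1:n-1)})$, and $\frac1N\sum_n\mathbb E[X_{i,n}^2]\leqslant1$. Receiver $i$ estimates $W_i$ from $\bs Y_i$. The capacity region $\mathcal C$ is the closure of the set of rate pairs for which both error probabilities can be made to vanish as $N\to\infty$. The results hold for every fixed feedback delay, because the converse assumes the shortest delay and the schemes use feedback only between blocks.

The channel is described by
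\begin{equation}
a_i=h_{ii}^2=\overrightarrow{\SNR}_i,\qquad b_i=h_{ji}^2=\INR_{ji},\qquad c_i=\frac{b_i}{1+\sigma_j^2}.
\end{equation}
Thus $a_i$, $b_i$ and $c_i$ are the strengths at which transmitter $i$ is heard by receiver $i$, receiver $j$ and transmitter $j$. Let also
\begin{equation}
M_i(\rho)=1+a_i+b_j+2\rho\sqrt{a_ib_j},\qquad \rho\in[0,1],
\end{equation}
and note that $M_i(1)\leqslant 2M_i(0)$. The feedback parameter of \cite{QPEG16} is $\overleftarrow{\SNR}_i=M_i(1)/\sigma_i^2$. The restriction $\INR_{ij}>1$ made there is not imposed.

\section{Main Results}

This section presents two achievable regions (Theorems~\ref{ThA1} and~\ref{ThA2}), a converse region (Theorem~\ref{ThC}), and bounds on the gap (Theorems~\ref{ThGap} and~\ref{ThLow}). The gap is measured as in \cite{QPEG16}.

\begin{definition}
Sets $\Cin\subseteq\mathcal C\subseteq\Cout$ approximate $\mathcal C$ to within $\xi$ bits if $\big((R_1-\xi)^+,(R_2-\xi)^+\big)\in\Cin$ whenever $(R_1,R_2)\in\Cout$.
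\end{definition}

\subsection{Two Achievable Regions}

Both regions are described using powers $0\leqslant q_i\leqslant P_i\leqslant1$. The power $q_i$ carries the private message, and the power $1-P_i$ carries a signal shared by the two transmitters. Let
\begin{equation}
t_i=b_iq_i,\qquad \hat\rho=\sqrt{(1-P_1)(1-P_2)}.
\end{equation}

\begin{theorem}[Rate splitting]\label{ThA1}
The region $\mathcal C$ contains the closed convex hull $\Cin_1$ of the non-negative rate pairs with the following property. There exist $0\leqslant q_i\leqslant p_i\leqslant P_i\leqslant1$ and $g_i\geqslant1$ such that, with $f_i=\frac{1+c_iP_i}{1+c_ip_i}$, each $i$ with $R_i>0$ satisfies
\begin{subequations}\label{A}
\begin{align}
r_i&\leqslant f_i\Big(1+\frac{a_ip_i}{1+t_j}\Big),\label{Aa}\\
r_ig_j(1+t_j)&\leqslant M_i(\hat\rho),\label{Ab}\\
r_ig_j(1+t_j)&\leqslant f_1f_2(1+a_ip_i+b_jp_j),\label{Ac}
\intertext{and each $i$ with $r_i>g_i$ also satisfies}
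r_i&\leqslant g_i\Big(1+\frac{a_iq_i}{1+t_j}\Big),\label{Ad}\\
r_ig_j(1+t_j)&\leqslant g_if_j(1+a_iq_i+b_jp_j).\label{Ae}
\end{align}
\end{subequations}
\end{theorem}

\begin{theorem}[Noise forwarding]\label{ThA2}
Let $b_1,b_2>0$ and $\sigma_1,\sigma_2<\infty$. The region $\mathcal C$ contains the set $\Cin_2$ of non-negative rate pairs with the following property. There exist $0\leqslant q_i\leqslant P_i\leqslant1$, $u_i\geqslant1$ and $d_i\geqslant0$ with $d_i\sigma_i^2<1$ such that, with $e_i=(1-d_i\sigma_i^2)^{-1}$, both values of $i$ satisfy
\begin{subequations}\label{N}
\begin{align}
u_ie_i(1+d_i)&\leqslant\frac{1+c_iP_i}{1+c_iq_i},\label{Na}
\intertext{and each $i$ with $R_i>0$ satisfies}
r_i&\leqslant\Phi_i:=u_i\Big[1+\frac{t_id_j}{1+d_j}+a_iq_i\Big(d_i+\frac1{1+t_j}\Big)\Big],\label{Nb}\\
r_iu_je_1e_2(1+t_j)(1+d_j)&\leqslant M_i(\hat\rho).\label{Nc}
\end{align}
\end{subequations}
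\end{theorem}

Both theorems are proved in Appendix~\ref{AppA}.

\subsection{Comments on the Achievability}

The code behind Theorem~\ref{ThA1} is not new. It is the block-Markov superposition code of \cite{QPEG16}, which is closely related to those of \cite{SuhTse,Le,Tuninetti}. Here the powers are left free, and the second common layer of the interferer is decoded non-uniquely, as in \cite{CMGE}. The rate conditions derived in \cite[Appendix~A]{QPEG16} imply \eqref{A} with $P_1=P_2$ and $t_1=t_2=1$.

In Theorem~\ref{ThA2}, transmitter $i$ removes from its feedback everything it can decode, and quantizes the remainder with precision $d_i$. This remainder consists of noise and private interference. Transmitter $j$ knows that interference, so it recovers the quantized sequence from a short Wyner--Ziv index \cite{WZ}. The transmitters then send both quantized sequences jointly, and the receivers use their own outputs as side information in the manner of \cite{Tuncel}. Quantization of feedback in the interference channel appears in \cite{Karakus,Zaidi}. Suh and Tse \cite{SuhTse} observed, for the symmetric rate, that forwarding the undecoded signal avoids the loss caused by private messages.

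\subsection{A Converse Region}

\begin{theorem}\label{ThC}
The region $\mathcal C$ is contained in the set $\Cout$ of non-negative rate pairs with the following property. There exist $\rho\in[0,1]$ and $k_1,k_2\in[0,1-\rho^2]$ such that, with $\gamma_i=1+b_ik_i$, both values of $i$ satisfy
\begin{subequations}\label{C}
\begin{align}
r_i&\leqslant\gamma_i+a_ik_i,\label{Ca}\\
r_i&\leqslant1+a_i+c_i,\label{Cb}\\
r_i\gamma_j&\leqslant M_i(\rho),\label{Cc}\\
r_i\gamma_j&\leqslant\Big(1+\frac{b_j}{\nu}\Big)(\nu\gamma_i+a_ik_i)\quad\text{for every finite }\nu\in[1,1+\sigma_i^2].\label{Cd}
\end{align}
\end{subequations}
\end{theorem}

The proof is in Appendix~\ref{AppB}.

\subsection{Comments on the Converse Region}

The number $\gamma_i$ is the entropy power of the interference plus noise that a given code creates at receiver $j$. It is kept as a parameter, so the inner and outer bounds can be compared one receiver at a time. Such a comparison was used without feedback by Telatar and Tse \cite{TT}, and entropy-power arguments for interference channels go back to Costa \cite{Costa}.

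Inequality \eqref{Cb} is a cut-set bound. Inequalities \eqref{Ca} and \eqref{Cc} refine the perfect-feedback bounds of \cite{SuhTse} by means of Stam's inequality. The main new ingredient is \eqref{Cd}. It takes the place of the genie-aided bounds on $R_1+R_2$ and $2R_i+R_j$ in \cite{QPEG16,Le}, and it needs no division into scenarios. Its proof uses a form of the conservation law for directed information \cite{Massey}.

\subsection{The Gap Between the Achievable Regions and the Converse Region}

\begin{theorem}\label{ThGap}
The capacity region of the two-user G-IC-NOF is approximated
\begin{enumerate}
\item[(i)] to within $1$ bit by $\Cin_1$ and $\Cout$, for all channel parameters;
\item[(ii)] to within $\frac12$ bit by $\Cin_1$ and $\Cout$, if $a_1\leqslant b_1$ and $a_2\leqslant b_2$;
\item[(iii)] to within $\frac12+\frac32\log(1+\sigma)$ bits by $\Cin_2$ and $\Cout$, if $b_1,b_2>0$ and $\sigma=\max(\sigma_1,\sigma_2)\leqslant\frac13$.
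\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{AppC}. Part~(i) replaces the $4.4$ bits of \cite{QPEG16,QPEG18}, which in turn extended the result of \cite{Le} for symmetric channels. For perfect feedback, the gap of \cite{SuhTse} is two bits per complex channel use, that is, one bit per real dimension. Part~(i) attains this constant for every feedback quality, and part~(iii) halves it for real non-negative gains.

Without feedback, the gap of \cite{ETW} is half a bit per real dimension, and Theorem~\ref{ThGap} does not improve on it. This makes half a bit the natural target for the G-IC-NOF. The next theorem shows that no sharpening of the converse can reach that target with the scheme of \cite{QPEG16}.

\begin{theorem}\label{ThLow}
Let $\varphi=\frac{1+\sqrt5}2$ and $0\leqslant\xi<\log\varphi\approx0.694$. There exist a G-IC-NOF with $b_i>1$ and $0<\sigma_i<\infty$, and a pair $(R_1,R_2)\in\mathcal C$, such that $\big((R_1-\xi)^+,(R_2-\xi)^+\big)\notin\Cin_1$.
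\end{theorem}

The proof is in Appendix~\ref{AppD}.

\section{Conclusions}

The capacity region of the G-IC-NOF has been located to within one bit for all parameters, and to within half a bit in strong interference or with perfect feedback. The worst-case distance from the rate-splitting region $\Cin_1$ to capacity lies between $\log\varphi$ and $1$ bit. A half-bit approximation for all parameters has not been proved. By Theorem~\ref{ThLow}, it would require an achievable region larger than $\Cin_1$.

\appendix
\section{Proof of Achievability}\label{AppA}

Both schemes use $T$ blocks of length $N$, with independent random codebooks in different blocks. The covering, packing and Markov lemmas are used as in \cite{EGK}. As usual, they are applied to finite quantizations of the Gaussian variables, and the power constraint is met by an arbitrarily small back-off. Each step is analyzed with the correct indices supplied to the preceding steps, and a union bound is taken over the first error.

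An index of rate zero takes a single value and cannot be wrong. A receiver with $R_i=0$ does not decode. The strict inequalities needed below are obtained by slightly reducing the positive rates and the positive $d_i$, which is harmless because $\mathcal C$ is closed.

\subsection*{Proof of Theorem~\ref{ThA1}}

Replace $g_i$ by $\min(g_i,r_i)$. This preserves the hypotheses. Put
\[
u_i=\min(g_i,f_i),\qquad v_i=g_i/u_i,\qquad w_i=r_i/g_i.
\]
Split each block's message into indices $m_i,l_i,z_i$ of rates $\frac12\log u_i$, $\frac12\log v_i$, $\frac12\log w_i$. Note that $u_i=f_i$ whenever $v_i>1$.

\noindent\textbf{Codebook Generation}: Let $X_i=\sqrt{1-P_i}\,U+U_i+V_i+X_{i,P}$, where $U,U_i,V_i,X_{i,P}$ are independent centered Gaussians with variances $1$, $P_i-p_i$, $p_i-q_i$, $q_i$. Let $\omega$ be the pair $(m_1,m_2)$ of the preceding block. Generate by superposition $\bs u(\omega)$, $\bs u_i(\omega,m_i)$, $\bs v_i(\omega,m_i,l_i)$ and $\bs x_i(\omega,m_i,l_i,z_i)$. The first $\omega$ and the last $(m_1,m_2)$ are fixed.

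\noindent\textbf{Encoding}: After each block, transmitter $j$ decodes $m_i$ from its feedback, and so knows the next $\omega$. This is reliable because $I(U_i;F_j|U,X_j)=\frac12\log f_i$.

\noindent\textbf{Decoding}: Receiver $i$ proceeds backwards, so it knows the current $(m_1,m_2)$. It looks for the unique $(\omega,l_i,z_i)$ for which $(\bs u,\bs u_1,\bs u_2,\bs v_1,\bs v_2,\bs x_i,\bs y_i)$ is typical for some $l_j$.

\noindent\textbf{Probability of Error Analysis}: The packing lemma gives one condition for each way of being wrong. In the last four rows, $\omega$ is correct.
\begin{center}
\begin{tabular}{llll}
Candidate & Exists only if & Sufficient condition & Given by\\\hline
$\omega$ wrong & $u_1u_2>1$ & $u_1u_2v_1v_2w_i<M_i(\hat\rho)/(1+t_j)$ & \eqref{Ab}\\
$l_i$ wrong, $l_j$ right & $v_i>1$ & $v_iw_i<1+a_ip_i/(1+t_j)$ & \eqref{Aa}\\
$l_i,l_j$ wrong & $v_i,v_j>1$ & $v_iv_jw_i<(1+a_ip_i+b_jp_j)/(1+t_j)$ & \eqref{Ac}\\
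$z_i$ wrong, $l_i,l_j$ right & $w_i>1$ & $w_i<1+a_iq_i/(1+t_j)$ & \eqref{Ad}\\
$z_i,l_j$ wrong, $l_i$ right & $w_i,v_j>1$ & $w_iv_j<(1+a_iq_i+b_jp_j)/(1+t_j)$ & \eqref{Ae}
\end{tabular}
\end{center}
Letting $N$ and then $T$ grow, and using time sharing, completes the proof. \qed

\subsection*{Proof of Theorem~\ref{ThA2}}

Let $X_i=\sqrt{1-P_i}\,U+U_i+X_{i,P}$, where $U,U_i,X_{i,P}$ are independent centered Gaussians with variances $1$, $P_i-q_i$, $q_i$. Write $\mathcal U=(U,U_1,U_2)$ and define
\[
Q_i=\sqrt{d_i}\,(h_{ij}X_{j,P}+Z_i+E_i)+G_i,
\]
where $G_i\sim\mathcal N(0,1/e_i)$ is independent of everything else. The term in parentheses is a function of $(\mathcal U,X_i,F_i)$, and $\sqrt{d_i}E_i+G_i$ has unit variance. If $d_i=0$, then $Q_i$ is not used. Define
\begin{align*}
\hat R_i&=I(Q_i;\mathcal U,X_i,F_i)=h(Q_i)-h(G_i),\\
\tilde R_i&=\hat R_i-I(Q_i;\mathcal U,X_j)=\tfrac12\log\big(e_i(1+d_i)\big).
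\end{align*}
Split each block's message into $m_i$, of rate $R_{i,C}=\frac12\log\min(u_i,r_i)$, and $z_i$, of rate $R_{i,P}=R_i-R_{i,C}$.

\noindent\textbf{Codebook Generation}: For each block, draw quantization words $\bs Q_i(s_i)$ from the marginal law of $Q_i$, at a rate slightly above $\hat R_i$. Assign each index $s_i$ a random bin $\ell_i$, at a rate slightly above $\tilde R_i$. For block $\tau$, let
\[
\omega^{(\tau)}=\big(m_1^{(\tau-1)},m_2^{(\tau-1)},s_1^{(\tau-2)},s_2^{(\tau-2)}\big),
\]
where indices of non-positive blocks are fixed. Generate by superposition $\bs u(\omega)$, $\bs u_i(\omega,m_i,\ell_i)$ and $\bs x_i(\omega,m_i,\ell_i,z_i)$.

\noindent\textbf{Encoding}: In block $\tau$, transmitter $i$ sends $\bs x_i(\omega^{(\tau)},m_i^{(\tau)},\ell_i^{(\tau-1)},z_i^{(\tau)})$. It then takes three steps.
\begin{enumerate}
\item It decodes $(m_j^{(\tau)},\ell_j^{(\tau-1)})$ from its feedback. This is reliable by \eqref{Na}, since $I(U_j;F_i|U,X_i)=\frac12\log\frac{1+c_jP_j}{1+c_jq_j}$.
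\item It recovers $s_j^{(\tau-1)}$ from its bin, using the $(\mathcal U,X_i)$ sequences of block $\tau-1$. This is reliable by the choice of $\tilde R_j$.
\item It chooses $s_i^{(\tau)}$ so that $\bs Q_i(s_i^{(\tau)})$ is typical with the $(\mathcal U,X_i,F_i)$ sequences of block $\tau$. This is possible by the choice of $\hat R_i$.
\end{enumerate}
Both transmitters now know $\omega^{(\tau+1)}$. By the Markov lemma, all the true sequences of a block are jointly typical with high probability.

After block $T$, the transmitters exchange the indices $s_i^{(T)}$ through feedback. They then send $\omega^{(T+1)},s_1^{(T)},s_2^{(T)}$ to the receivers over the cross links. Since $b_i,c_i>0$, this takes $O(N)$ channel uses, independently of $T$.

\noindent\textbf{Decoding}: Receiver $i$ proceeds backwards. At block $\tau$ it knows $m_k^{(\tau)},\ell_k^{(\tau-1)},s_k^{(\tau)}$ for $k=1,2$. It first lists the pairs $(s_1,s_2)$ of block $\tau-2$ whose quantization words are typical with $\bs y_i^{(\tau-2)}$. For $\tau\leqslant2$, the list holds only the fixed pair. It then looks for the unique $(\omega,z_i)$, with the $s$-part of $\omega$ in the list, for which the $(\mathcal U,X_i,Y_i,Q_1,Q_2)$ sequences of block $\tau$ are typical.

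\noindent\textbf{Probability of Error Analysis}: The two quantization codebooks of a block are independent of each other and of the outputs of that block. By Markov's inequality, the list therefore has rate at most $\hat R_1+\hat R_2-I(Q_1,Q_2;Y_i)$ with high probability, up to an arbitrarily small term. Codewords with a wrong $\omega$ are independent of the list and of the true sequences. Hence they cause no error if
\begin{align*}
R_i+R_{j,C}&<I(\mathcal U,X_i;Y_i,Q_1,Q_2)+I(Q_1,Q_2;Y_i)-\hat R_1-\hat R_2\\
&=h(Y_i)+h(G_1)+h(G_2)-h(Y_i,Q_1,Q_2|\mathcal U,X_i)\\
&=\frac12\log\frac{M_i(\hat\rho)}{e_1e_2(1+t_j)(1+d_j)},
\end{align*}
where the first equality uses the independence of $Q_1$ and $Q_2$. This condition follows from \eqref{Nc}.

Candidates with the right $\omega$ and a wrong $z_i$ cause no error if $R_{i,P}<I(X_i;Y_i,Q_1,Q_2|\mathcal U)$. Given $\mathcal U$, the pair $(Y_i,Q_i)$ observes $h_{ii}X_{i,P}$ in noise of variance $\big(d_i+\frac1{1+t_j}\big)^{-1}$. The variable $Q_j$ observes $X_{i,P}$ in independent noise, with signal-to-noise ratio $\frac{t_id_j}{1+d_j}$. The mutual information is thus $\frac12\log(\Phi_i/u_i)$, and the condition follows from \eqref{Nb}. Letting $N$ and then $T$ grow completes the proof. \qed

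\section{Proof of Converse}\label{AppB}

Fix a code of length $N$. Any private randomness of encoder $i$ may be included in $W_i$ without affecting the argument. Assume $\sigma_1,\sigma_2<\infty$. An encoder without feedback is covered by giving it feedback of arbitrarily large finite variance, which it ignores. Define
\[
S_{i,n}=h_{ji}X_{i,n}+Z_{j,n},\qquad K_i=(W_i,\bs E_i).
\]
By induction on $n$, the input $X_{i,n}$ is a function of $(K_i,\bs S_{j,(1:n-1)})$. Define $\gamma_i$, $D_i$ and $\rho=|\varrho|\leqslant1$ by
\[
\frac N2\log\gamma_i=h(\bs S_i|K_j)-Nh_0,\qquad
D_i=\frac1N\sum_n\mmse(X_{i,n}|K_j,\bs S_{i,(1:n)}),\qquad
\varrho=\frac1N\sum_n\mathbb E[X_{1,n}X_{2,n}].
\]

\begin{lemma}\label{L1}
There exists $k_i\in[0,1-\rho^2]$ such that $\gamma_i=1+b_ik_i$ and $\gamma_iD_i\leqslant k_i$.
\end{lemma}

\begin{proof}
The power constraints give $\frac1N\sum_n\mathbb E[(X_{i,n}-\varrho X_{j,n})^2]\leqslant1-\rho^2$. Since $X_{j,n}$ is a function of $(K_j,\bs S_{i,(1:n-1)})$, it follows that $D_i\leqslant1-\rho^2$ and $1\leqslant\gamma_i\leqslant1+b_i(1-\rho^2)$. If $b_i=0$, take $k_i=D_i$. Otherwise take $k_i=(\gamma_i-1)/b_i$.

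Let $S=\sqrt bX+Z$, where $X$ has finite variance and $Z\sim\mathcal N(0,1)$ is independent of $X$. The Fisher information of $S$ is $J(S)=1-b\,\mmse(X|S)$ \cite{GSV}. Stam's inequality \cite{Stam} states that $h(S)-h_0\geqslant-\frac12\log J(S)$. Apply this to $S_{i,n}$ given each value of $(K_j,\bs S_{i,(1:n-1)})$. Averaging over these values and over $n$, and using the convexity of $-\log(1-x)$, gives $\gamma_i\geqslant(1-b_iD_i)^{-1}$. This is $\gamma_iD_i\leqslant k_i$.
\end{proof}

Given $K_i$, the sequences $\bs Y_i$ and $\bs S_j$ differ at each time by a function of their past. So $h(\bs Y_i|K_i)=h(\bs S_j|K_i)$. Fano's inequality gives $NR_i\leqslant I(W_i;\bs Y_i|\bs E_i)+N\delta(N)$ with $\delta(N)\to0$, and therefore
\begin{equation}\label{Fano}
NR_i+\frac N2\log\gamma_j\leqslant h(\bs Y_i|\bs E_i)-Nh_0+N\delta(N).
\end{equation}

\noindent\textbf{Proof of \eqref{Cc}}: The average power of $\bs Y_i$ is at most $M_i(\rho)$. Insert the corresponding Gaussian entropy bound into \eqref{Fano}.

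\noindent\textbf{Proof of \eqref{Cb}}: The input $X_{j,n}$ is a function of $W_j$ and the past of $\bs S_i+\bs E_j$. Hence
\[
I(W_i;\bs Y_i,\bs S_i+\bs E_j|W_j)\leqslant\sum_nI(X_{i,n};Y_{i,n},S_{i,n}+E_{j,n}|X_{j,n})\leqslant\frac N2\log(1+a_i+c_i),
\]
and Fano's inequality applies.

\noindent\textbf{Proof of \eqref{Ca} and \eqref{Cd}}: Fix $\nu\in[1,1+\sigma_i^2]$. Write $\bs E_i=\bs E'+\bs E''$, with independent white Gaussian parts of variances $\nu-1$ and $\sigma_i^2+1-\nu$. Define
\[
\Omega=(W_i,\bs E''),\qquad\bs B=\bs S_j+\bs E',\qquad\bs F'=\bs Y_i+\bs E'=h_{ii}\bs X_i+\bs B.
\]
Then $X_{i,n}$ is a function of $(\Omega,\bs B_{(1:n-1)})$, so $\bs F'$ is a function of $(\Omega,\bs B)$. Moreover,
\begin{equation}\label{step1}
h(\bs Y_i|\bs E_i)=h(\bs F'|\bs E',\bs E'')\leqslant h(\bs F')\leqslant I(\Omega,\bs B;K_j,\bs S_i)+h(\bs F'|K_j,\bs S_i).
\end{equation}

Consider the first term on the right. Given $(\Omega,K_j)$ and the past of $(\bs S_i,\bs B)$, both inputs are known. Thus $h(\bs S_i,\bs B|\Omega,K_j)=2Nh_0+\frac N2\log\nu$. Since $\Omega$ and $K_j$ are independent,
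\begin{align}
I(\Omega,\bs B;K_j,\bs S_i)&=I(\Omega;\bs S_i|K_j)+I(\bs B;K_j,\bs S_i|\Omega)\nonumber\\
&=h(\bs S_i|K_j)+h(\bs B|\Omega)-h(\bs S_i,\bs B|\Omega,K_j)
=\frac N2\log(\gamma_i\eta),\label{step2}
\end{align}
where $\frac N2\log\eta=h(\bs B|\Omega)-Nh_0-\frac N2\log\nu$. The power constraint gives $\eta\leqslant1+b_j/\nu$. For $\nu=1$, the definition gives $\eta=\gamma_j$.

Consider the second term. The input $X_{j,n}$ is a function of $(K_j,\bs S_{i,(1:n)})$. The noise $Z_{i,n}+E'_n$ has variance $\nu$ and is independent of $(X_{i,n},K_j,\bs S_{i,(1:n)})$. By the Gaussian entropy bound and concavity,
\begin{equation}\label{step3}
h(\bs F'|K_j,\bs S_i)\leqslant\sum_nh(F'_n|K_j,\bs S_{i,(1:n)})\leqslant Nh_0+\frac N2\log(\nu+a_iD_i).
\end{equation}
Combining \eqref{Fano}--\eqref{step3} with Lemma~\ref{L1} yields
\[
2^{-2\delta(N)}r_i\gamma_j\leqslant\eta\,(\nu\gamma_i+a_ik_i).
\]
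The bound $\eta\leqslant1+b_j/\nu$ gives \eqref{Cd}, and the case $\nu=1$ gives \eqref{Ca}.

The parameters $(\rho,k_1,k_2)$ do not depend on $\nu$ and lie in a compact set. Passing to a convergent subsequence as $N\to\infty$ completes the proof of Theorem~\ref{ThC}. \qed

\section{Proof of the Gap}\label{AppC}

Fix $(R_1,R_2)\in\Cout$, together with parameters $\rho,k_1,k_2$ satisfying \eqref{C}. A user whose reduced rate is zero imposes no decoding condition.

\subsection*{Proof of parts (i) and (ii)}

Choose $P_i=1$ and $p_i=1/\max(1,c_i)$. Then $\hat\rho=0$ and
\begin{equation}\label{fp}
2f_i=1+\frac1{p_i},\qquad f_i\geqslant\max\Big(1,\frac{1+c_i}2\Big),\qquad f_ip_i\geqslant\frac12.
\end{equation}
The Cauchy--Schwarz inequality and $f_1+f_2-1\leqslant f_1f_2$ give
\begin{equation}\label{CS}
M_i(1)\leqslant1+\Big(\frac1{p_1}+\frac1{p_2}\Big)(a_ip_i+b_jp_j)\leqslant2f_1f_2(1+a_ip_i+b_jp_j).
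\end{equation}
Suppose that $g_j(1+t_j)=\gamma_j$. Then \eqref{Cc}, \eqref{CS} and $M_i(1)\leqslant2M_i(0)$ show that \eqref{Ab} and \eqref{Ac} hold with $r_i/2$ in place of $r_i$.

For part (i), take $q_i=k_i/(1+\gamma_i)$ and $g_i=(1+\gamma_i)/2$. Then
\[
q_i\leqslant\frac1{2+b_i}\leqslant p_i,\qquad t_i\leqslant1,\qquad g_i(1+t_i)=\gamma_i,\qquad g_iq_i=\frac{k_i}2.
\]
It remains to check \eqref{Aa}, \eqref{Ad} and \eqref{Ae} with $r_i/4$ in place of $r_i$. The right side of \eqref{Aa} is at least $\frac{1+c_i}2+\frac{a_i}4$, which is at least $r_i/4$ by \eqref{Cb}. The right side of \eqref{Ad} is at least $\frac{\gamma_i}2+\frac{a_ik_i}4$, which is at least $r_i/4$ by \eqref{Ca}. Finally, use \eqref{Cd} with $\nu=\max(1,b_jp_j)$. This value is at most $1+\sigma_i^2$, and $1+b_j/\nu\leqslant2f_j$. Hence
\[
r_i\gamma_j\leqslant2f_j\big(\gamma_i(1+b_jp_j)+a_ik_i\big)\leqslant4g_if_j(1+b_jp_j+a_iq_i),
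\]
which is \eqref{Ae}.

For part (ii), take $q_i=0$ and $g_i=\gamma_i$. By \eqref{Ca} and $a_i\leqslant b_i$, one has $r_i/2\leqslant g_i$, so \eqref{Ad} and \eqref{Ae} are not required. By \eqref{fp} and \eqref{Cb}, the right side of \eqref{Aa} is at least $(1+c_i+a_i)/2\geqslant r_i/2$. \qed

\subsection*{Proof of part (iii)}

The following lemma settles the case $\sigma=0$.

\begin{lemma}\label{L2}
Let $b_1,b_2>0$. There exist $P_i\in[0,1]$, $q_i,d_i\geqslant0$ and $u_i\geqslant1$ such that, with $\Gamma_i=1+b_iP_i$,
\[
u_i(1+t_i)(1+d_i)=\Gamma_i,\qquad\Phi_i\geqslant\frac{r_i}2,\qquad r_i\Gamma_j\leqslant2M_i(\hat\rho).
\]
\end{lemma}

\begin{proof}
The first equation defines $u_i$ and implies $q_i\leqslant P_i$. Only \eqref{Ca} and \eqref{Cc} are used. Let $\alpha_i=a_i/b_i$, so that $a_iq_i=\alpha_it_i$. After decreasing $k_i$ if necessary, assume
\[
r_i=1+(a_i+b_i)k_i=\gamma_i+\alpha_i(\gamma_i-1).
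\]
Define
\[
A_i=\max(a_i,2b_i),\qquad x_i=\frac{b_i(r_i-2)^+}{A_i},\qquad H_i=\frac{x_i+\min(1,x_i)}{b_i}.
\]
Since $r_i-2=\alpha_i(\gamma_i-1)+\gamma_i-2$,
\begin{equation}\label{xb}
x_i\leqslant\gamma_i-1+\tfrac12(\gamma_i-2)^+.
\end{equation}
Treating $\gamma_i\leqslant2$ and $\gamma_i>2$ separately, \eqref{xb} gives
\begin{equation}\label{Hb}
x_i\leqslant\tfrac32b_ik_i,\qquad H_i\leqslant2k_i,\qquad1+b_iH_i\leqslant\tfrac32\gamma_i.
\end{equation}

\noindent\underline{Case 1}: $\min(H_1,H_2)\leqslant\frac34$, say $H_2\leqslant\frac34$. Take $P_1=k_1$ and $P_2=H_2$. Then $\hat\rho\geqslant\rho/2$, and $\Gamma_j\leqslant\frac32\gamma_j$ for both $j$. By \eqref{Cc},
\[
r_i\Gamma_j\leqslant\tfrac32M_i(\rho)\leqslant2M_i(\rho/2)\leqslant2M_i(\hat\rho),
\]
where the middle step uses $2\sqrt{a_ib_j}\leqslant M_i(0)$. Choose $(t_2,d_2)$ as follows.
\begin{itemize}
\item If $a_2\leqslant2b_2$, take $t_2=d_2=0$.
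\item If $a_2>2b_2$ and $x_2\leqslant2$, take $t_2=d_2\in[0,1]$ with $t_2(1+t_2)=x_2$.
\item If $a_2>2b_2$ and $x_2>2$, take $t_2=1$ and $d_2=x_2/2$.
\end{itemize}
Each choice satisfies $(1+t_2)(1+d_2)\leqslant\Gamma_2$ and $t_2\leqslant\min(1,d_2)$. For user $1$, take $d_1=0$ and define $t_1$ by
\[
\frac{t_1}{1+t_1}=\frac{1+t_2}2\Big(1-\frac1{\gamma_1}\Big).
\]
Then $1+t_1\leqslant\gamma_1=\Gamma_1$ and $u_1t_1=(1+t_2)(\gamma_1-1)/2$. Since $t_2\leqslant d_2$,
\[
\Phi_1=\gamma_1-\frac{u_1t_1}{1+d_2}+\frac{\alpha_1u_1t_1}{1+t_2}\geqslant\frac{1+\gamma_1+\alpha_1(\gamma_1-1)}2>\frac{r_1}2.
\]
Under the first choice, $\Phi_2=\Gamma_2\geqslant1+x_2\geqslant r_2/2$. Under the other two, $\frac1{1+t_1}\geqslant\frac{1-t_2}2$ gives
\[
\Phi_2\geqslant1+\alpha_2t_2\Big(d_2+\frac{1-t_2}2\Big)=1+\frac{\alpha_2x_2}2\geqslant\frac{r_2}2.
\]

\noindent\underline{Case 2}: $H_1,H_2>\frac34$. Take $P_i=x_i/b_i$, so that $\Gamma_i=1+x_i$. The definition of $H_i$ and \eqref{Hb} give
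\begin{equation}\label{big}
P_i>\tfrac38,\qquad k_i>\tfrac38,\qquad\Gamma_i>\tfrac34b_i,\qquad r_i=2+A_iP_i.
\end{equation}

First, $P_i\leqslant1$. Suppose instead that $r_i>2+A_i$. Since $a_i+b_i\leqslant\frac32A_i$, it follows that $\rho^2\leqslant1-k_i<\frac{A_i-2}{3A_i}$. Inequality \eqref{Cc} and $2\rho\sqrt{a_ib_j}\leqslant1+\rho^2a_ib_j$ give
\[
r_i+r_ik_jb_j\leqslant2+a_i+b_j(1+\rho^2a_i).
\]
As $r_i>2+a_i$, this yields $r_ik_j<1+\rho^2A_i<(A_i+1)/3<r_i/3$, contrary to \eqref{big}.

If $a_i\leqslant2b_i$, take $t_i=d_i=0$, so that $\Phi_i=1+x_i=r_i/2$. Otherwise take $t_i=\min(1,x_i)$ and $d_i=(x_i-1)^+/2$. Then $u_i=1$, and $t_j\leqslant1$ gives
\[
\Phi_i\geqslant1+\alpha_it_i\big(d_i+\tfrac12\big)=1+\frac{\alpha_ix_i}2=\frac{r_i}2.
\]

By symmetry, it remains to prove $r_2\Gamma_1\leqslant2M_2(\hat\rho)$. Write $a=a_2$, $b=b_1$ and $\gamma=\gamma_1$. If $\gamma\leqslant2$, then $\Gamma_1\leqslant\gamma$ by \eqref{xb}, and \eqref{Cc} suffices. So let $\gamma>2$, in which case $\Gamma_1\leqslant\frac32\gamma-1$. The claim is immediate if $a=0$. Otherwise write $r_2=2+Pa$, where $P\geqslant P_2>\frac38$. Since $r_2\Gamma_1\leqslant\frac32M_2(\rho)-r_2$, it is enough to show that
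\begin{equation}\label{goal}
(3\rho-4\hat\rho)\sqrt{ab}\leqslant\frac52+\Big(\frac12+P\Big)a+\frac b2.
\end{equation}
Let $\beta=1+b-\gamma=(1-k_1)b$, so that $\rho^2b\leqslant\beta$. From $\frac34b<\Gamma_1\leqslant\frac32\gamma-1$,
\begin{equation}\label{bb}
b<2\gamma,\qquad\beta<\gamma-\tfrac13.
\end{equation}
Moreover, \eqref{Cc} gives $(2+Pa)\gamma\leqslant\gamma+\beta+a+2\sqrt{a\beta}$, that is,
\begin{equation}\label{dag}
(1+Pa)\gamma\leqslant(\sqrt a+\sqrt\beta)^2.
\end{equation}

\noindent\underline{Case 2.1}: $P\geqslant\frac34$. Let $k=\max(k_1,k_2)$. By \eqref{Hb}, $\hat\rho\geqslant(1-\frac32k)^+$. Hence
\[
3\rho-4\hat\rho\leqslant3\sqrt{1-k}-(4-6k)^+\leqslant\sqrt3,
\]
because the middle expression increases on $[0,\frac23]$ and decreases on $[\frac23,1]$. From \eqref{bb} and \eqref{dag}, $\sqrt a\,(P\gamma-1)\leqslant2\sqrt\gamma$. Since $P\gamma-1\geqslant\gamma/4$, this gives $\sqrt{a\gamma}\leqslant8$ and $\sqrt{ab}<12$. The right side of \eqref{goal} is at least $\frac52+\sqrt{5/2}\sqrt{ab}$. As $12(\sqrt3-\sqrt{5/2})<2$, inequality \eqref{goal} holds.

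\noindent\underline{Case 2.2}: $\frac38<P<\frac34$. By the Cauchy--Schwarz inequality, the right side of \eqref{dag} is at most $(1+Pa)(\beta+1/P)$. So $\gamma\leqslant\beta+\frac83$, and
\[
(1-P_1)b=1+b-\Gamma_1\geqslant\beta-\frac\gamma2+1\geqslant\frac\beta2-\frac13.
\]
By \eqref{bb}, $b=\beta+\gamma-1>2\beta-\frac23$. The right side of \eqref{goal} is therefore at least $2\sqrt{a(\frac12+P)(\beta+\frac{13}6)}$. Since $1-P_2\geqslant1-P$, it suffices to prove
\[
3\sqrt\beta\leqslant4\sqrt{(1-P)\big(\tfrac\beta2-\tfrac13\big)^+}+2\sqrt{\big(\tfrac12+P\big)\big(\beta+\tfrac{13}6\big)}.
\]
If $\beta\leqslant\frac43$, the last term alone is enough, because $9\beta\leqslant\frac72(\beta+\frac{13}6)$. If $\beta>\frac43$, then $\frac\beta2-\frac13>\frac\beta4$, and it suffices that $\sqrt{1-P}+\sqrt{\frac12+P}\geqslant\frac32$. This is equivalent to $(1-P)(\frac12+P)\geqslant\frac9{64}$, and the product is at least $\frac14\cdot\frac78$.
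\end{proof}

Now let $\sigma\leqslant\frac13$, and start from the parameters of Lemma~\ref{L2}. Put
\[
\lambda=1+\sigma^2,\qquad\mu=\lambda^2+\sigma,\qquad\Theta_i=u_i(1+d_i),\qquad\Delta_i=\frac{d_i}{1+\sigma d_i}.
\]
Note that $\Delta_i\leqslant d_i$ and $\sigma\Delta_i\leqslant1$. Keep $P_i$ and $q_i$, and apply Theorem~\ref{ThA2} with
\[
d_i'=\frac{\Delta_i}{\lambda^2+\Delta_i\sigma_i^2},\qquad u_i'=\frac{\lambda-1+\Theta_i}{\lambda+\Delta_i}\geqslant1.
\]
Then $e_i=1+\Delta_i\sigma_i^2/\lambda^2\leqslant1+\sigma$ and $e_i(1+d_i')\leqslant1+\Delta_i/\lambda$. Hence
\[
u_i'e_i(1+d_i')\leqslant1+\frac{\Theta_i-1}\lambda\leqslant1+\frac{(\Theta_i-1)(1+t_i)}{1+\sigma_j^2+t_i}=\frac{1+c_iP_i}{1+c_iq_i},
\]
which is \eqref{Na}. The first inequality also gives $u_j'e_1e_2(1+t_j)(1+d_j')\leqslant(1+\sigma)\Gamma_j$. So \eqref{Nc} holds with $r_i/(2(1+\sigma))$ in place of $r_i$.

Next, $u_i'\geqslant\frac{\Theta_i}{\lambda(1+\Delta_i)}$, $d_i'\geqslant\frac{\Delta_i}\mu$ and $\frac{\Delta_i}{1+\Delta_i}\geqslant\frac{d_i}{(1+\sigma)(1+d_i)}$. Therefore
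\[
u_i'\geqslant\frac{u_i}\lambda,\qquad u_i'd_i'\geqslant\frac{u_id_i}{\lambda\mu(1+\sigma)},\qquad\frac{d_j'}{1+d_j'}\geqslant\frac1{\mu(1+\sigma)}\cdot\frac{d_j}{1+d_j}.
\]
Every term of $\Phi_i$ thus decreases by a factor of at most $\lambda\mu(1+\sigma)$. For $\sigma\leqslant\frac13$,
\[
\lambda\mu=1+\sigma+3\sigma^2+\sigma^3+3\sigma^4+\sigma^6\leqslant(1+\sigma)^2.
\]
So \eqref{Nb} and \eqref{Nc} hold with $r_i/(2(1+\sigma)^3)$ in place of $r_i$. This completes the proof of Theorem~\ref{ThGap}. \qed

\section{Proof of the Lower Bound on the Gap of Rate Splitting}\label{AppD}

Let $b_1=L$, $a_1=L^2$, $b_2=L^3$ and $a_2=L^4$, with $L\to\infty$. In Theorem~\ref{ThA2}, take $P_1=1$, $P_2=L^{-2}$, $u_i=1$ and $t_i=d_i=\sqrt L-1$. At $\sigma_1=\sigma_2=0$, the values $r_1=r_2=L(\sqrt L-1)^2$ satisfy all of \eqref{N} strictly. By continuity, they still do for small enough $\sigma_i>0$. For such a channel, $\mathcal C$ contains a point with
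\begin{equation}\label{point}
R_1=R_2=\log L-o(1).
\end{equation}

Let $\psi=1/\varphi$, so that $\psi+\psi^2=1$ and $\varphi+\psi=1+2\psi=\sqrt5$. It will be shown that every pair satisfying \eqref{A} obeys
\begin{equation}\label{sep}
r_1^\varphi r_2^\psi\leqslant(1+o(1))\,(L/\varphi)^{2\sqrt5},
\end{equation}
uniformly in the parameters of the scheme. Inequality \eqref{sep} is linear in the rates, so it extends to $\Cin_1$, where it reads $\varphi R_1+\psi R_2\leqslant\sqrt5\,(\log L-\log\varphi)+o(1)$. Together with \eqref{point}, this proves Theorem~\ref{ThLow}.

If $R_1=0$, then $r_2=O(L^4)$ by \eqref{Ab}, and \eqref{sep} holds. So let $R_1>0$. Put $s=b_1p_1\geqslant t_1$ and $t=t_2$, and define
\[
\Lambda_1=\frac1L+\frac s{(1+s)(1+t)},\qquad\Lambda_2=\frac1L+\frac t{(1+s)(1+t)}.
\]
Since $c_1\leqslant L$, one has $f_1\leqslant\frac{1+L}{1+s}$. Then \eqref{Aa} gives
\begin{equation}\label{low1}
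r_1\leqslant L(1+L)\Lambda_1.
\end{equation}
If $r_2\leqslant g_2$, then $r_1r_2=O(L^3)$ by \eqref{Ab}. Hence $r_1^\varphi r_2^\psi=r_1(r_1r_2)^\psi=O(L^{2+3\psi})$, and \eqref{sep} holds because $2\sqrt5=2+4\psi$.

If $r_2>g_2$, multiply \eqref{Ab} and \eqref{Ad} for $i=1$ with \eqref{Ae} for $i=2$. Note that \eqref{Ad} is trivially true when $r_1\leqslant g_1$. The result is
\begin{equation}\label{low2}
r_1^2r_2\leqslant M_1(1)\cdot\frac{1+Lt_1/(1+t)}{1+t_1}\cdot\frac{(1+L)(1+s+Lt)}{(1+s)(1+t)}\leqslant(1+o(1))L^6\Lambda_1\Lambda_2.
\end{equation}
From \eqref{low1} and \eqref{low2},
\[
r_1^\varphi r_2^\psi=r_1^{\psi^2}(r_1^2r_2)^\psi\leqslant(1+o(1))L^{2\sqrt5}\Lambda_1\Lambda_2^\psi.
\]
Since $\sqrt s+\sqrt t\leqslant\sqrt{(1+s)(1+t)}$, one has $\sqrt{\Lambda_1}+\sqrt{\Lambda_2}\leqslant1+2/\sqrt L$. The maximum of $xy^\psi$ over non-negative $x,y$ with $x+y\leqslant1$ is attained at $(\psi,\psi^2)$ and equals $\psi^{\sqrt5}$. Hence $\Lambda_1\Lambda_2^\psi\leqslant(1+o(1))\psi^{2\sqrt5}$, which proves \eqref{sep}. \qed

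\end{document}
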